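\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of a Cheng-Yau type estimate]{A short proof of the Cheng-Yau type estimate for the symplectic Calabi-Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tosatti's a priori estimate for the Calabi-Yau equation on symplectic $4$-manifolds, using the ground state of a Schr\"odinger operator. The proof also shows that the estimate needs no gauge-fixing condition.
\end{abstract}

\maketitle

\section{Introduction}
By Yau's solution of the Calabi Conjecture \cite{Ya}, a K\"ahler metric on a compact complex manifold is controlled to all orders by its cohomology class and its volume form. Donaldson \cite{Do} asked whether, in real dimension $4$, this survives the loss of integrability.

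To state his question, fix a closed almost-complex $4$-manifold $(M,J)$, a smooth positive volume form $\sigma$, and a symplectic form $\omega$ which tames $J$, that is, $\omega(X,JX)>0$ for $X\neq 0$. The unknown is a symplectic form $\ti{\omega}$ which is compatible with $J$ (taming and $J$-invariant), lies in the class $[\omega]$, and solves the Calabi-Yau equation
\begin{equation}\label{cy}
\ti{\omega}^2=\sigma.
\end{equation}
We write $g$ and $\ti{g}$ for the Hermitian metrics given by the symmetric parts of $\omega(\cdot,J\cdot)$ and $\ti{\omega}(\cdot,J\cdot)$. A constant is \emph{uniform} if it depends only on bounds for $(M,J),\omega$ and $\sigma$.

\begin{conjecture}[Donaldson]\label{con}
Each norm $\|\ti{\omega}\|_{C^k(M,g)}$, $k\geq 0$, has a uniform bound.
\end{conjecture}

Weinkove \cite{We} treated the case of a compatible $\omega$ and a nearly integrable $J$. Tosatti-Weinkove-Yau \cite{TWY} reduced the general case to a uniform bound for $\tr{g}{\ti{g}}$, and reduced this in turn to an integral bound for a scalar potential, a hypothesis which was later weakened in \cite{TW}. The existence question behind the conjecture, whether every tamed $J$ admits a compatible symplectic form, is answered affirmatively in the recent preprint \cite{OA}, by a method that does not go through Conjecture \ref{con}.

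Since the two symplectic forms are cohomologous, there are real $1$-forms $a$ with
\begin{equation}\label{prim}
\ti{\omega}=\omega+da.
\end{equation}
Tosatti \cite[Theorem 1.2]{To} bounded $\tr{g}{\ti{g}}$ in terms of such a form, normalized by the gauge condition $d^*_{\ti{g}}a=0$. His estimate is an analog of one that Cheng-Yau \cite[Proposition 7.1]{CY2} obtained on pseudoconvex domains. The purpose of this note is to prove it in a simpler way, which moreover works for every choice of $a$.

\begin{theorem}\label{main}
Let $\ti{\omega}$ be a solution of \eqref{cy} as above. There is a uniform constant $C$ such that every smooth real $1$-form $a$ satisfying \eqref{prim} obeys
\begin{equation}\label{est}
\tr{g}{\ti{g}}\leq C\Big(1+\sup_M|a|^2_{\ti{g}}\Big).
\end{equation}
\end{theorem}

Some comments on the statement and on the sources of the proof follow.\\

\noindent 1. Choosing $a$ with $d^*_{\ti{g}}a=0$ gives the theorem of \cite{To}. Choosing $d^*_ga=0$ gives the variant left open in the first remark after that theorem.\\

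\noindent 2. The proof in \cite{To} applies the maximum principle to $\tr{g}{\ti{g}}+A|a|^2_{\ti{g}}$. It takes several estimates and curvature identities from \cite{TWY}, derives Weitzenb\"ock formulas for the Chern connection on $1$-forms, and bounds the resulting torsion terms one by one. None of these steps is needed here. We bound $\tr{g}{\ti{g}}$ by the principal eigenvalue of a scalar operator, and the form $a$ enters only afterwards, in one application of Stokes' theorem.\\

\noindent 3. Several ingredients have well-known origins. Our maximum principle argument is a version of the logarithmic gradient estimate of Cheng-Yau \cite{CY1} and Li-Yau \cite[\S 1]{LY}. Bounding a spectrum by integrating by parts against a bounded primitive is familiar from Gromov \cite{Gr}. Inequality \eqref{lap} below is a Riemannian counterpart, in the style of Eells-Sampson \cite{ES}, of an inequality in \cite[\S 3]{TWY}, and we use its positive term to absorb errors, as is done in \cite{To}. Finally, it is known that the exterior derivatives of the three $2$-forms of an $SU(2)$-structure determine its Ricci curvature. This extends a lemma of Hitchin \cite{Hi}, see \cite{MS,BK,FS}, and we prove the version that we need.\\

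Dimension $4$ is used mainly through the following observation. Because of \eqref{cy}, the form $\ti{\omega}$ can be completed locally to an orthogonal frame of $\ti{g}$-self-dual forms, of constant length, by two forms which depend only on $J$ and $\sigma$.

\section{Proof of Theorem \ref{main}}
We may assume that $M$ is connected, and we orient it by $J$. Unless stated otherwise, norms, the Levi-Civita connection $\nabla$, the Laplacian $\Delta=\mathrm{div}\,\nabla$, the Riemannian Ricci tensor $\Ric$, the Hodge star $*$ and the volume form $dV=\ti{\omega}^2/2$ are those of $\ti{g}$. The letter $C$ denotes uniform constants. We will twice use Bochner's formula for a function $f$,
\begin{equation}\label{boch}
\tfrac{1}{2}\Delta|df|^2=|\nabla df|^2+\langle df,d\Delta f\rangle+\Ric(\nabla f,\nabla f).
\end{equation}

Fix a smooth embedding $(x_1,\dots,x_N):M\to\mathbb{R}^N$, with induced metric $h=\sum_p dx_p\otimes dx_p$, and set
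$$u=\sum_p|dx_p|^2,\qquad S=\Big(\sum_p|\nabla dx_p|^2\Big)^{1/2}.$$
Thus $u$ is the Riemannian trace of $h$ with respect to $\ti{g}$. As $h$ and $g$ are uniformly equivalent, $u$ is uniformly equivalent to $\tr{\ti{g}}{g}=2\omega\wedge\ti{\omega}/\ti{\omega}^2$. By \eqref{cy}, it is then also uniformly equivalent to $\tr{g}{\ti{g}}=2\omega\wedge\ti{\omega}/(\omega^{(1,1)})^2$. In particular,
\begin{equation}\label{comp}
\tr{g}{\ti{g}}\leq Cu,\qquad u\,dV\leq C\,\omega\wedge\ti{\omega}.
\end{equation}
The other consequences of \eqref{cy} that we need are two pointwise inequalities, neither of which involves $a$.

\begin{proposition}\label{prop}
There is a uniform $C_0>0$ such that
\begin{align}
|\Ric|&\leq C_0(u+S),\label{ric}\\
\Delta u&\geq S^2-C_0u^2.\label{lap}
\end{align}
\end{proposition}

\medskip
\noindent {\bf Proof of Theorem \ref{main} from Proposition \ref{prop}.}
Put $A=8(C_0^2+3C_0)$, and let $\lambda$ be the largest eigenvalue of $\Delta+Au$. It has a smooth positive eigenfunction $\phi$:
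\begin{equation}\label{eig}
\Delta\phi+Au\phi=\lambda\phi,\qquad \int_M\phi^2dV=1.
\end{equation}
We bound $u$ in terms of $\lambda$, and then $\lambda$ in terms of $K=\sup_M|a|$.

Let $w=\log\phi$ and
$$P=|dw|^2+Au,$$
so that \eqref{eig} reads $\Delta w=\lambda-P$. At a maximum point of $P$ we therefore have $d\Delta w=0$. At that point \eqref{boch}, Proposition \ref{prop} and the inequality $|\nabla dw|^2\geq\frac14(\Delta w)^2$ give
$$0\geq\Delta P\geq \tfrac12(P-\lambda)^2-2C_0(u+S)|dw|^2+AS^2-AC_0u^2.$$
Now $|dw|^2\leq P$, $u\leq P/A$ and $AS^2-2C_0SP\geq -C_0^2P^2/A$. Hence
$$\tfrac12(P-\lambda)^2\leq\frac{C_0^2+3C_0}{A}P^2=\tfrac18P^2.$$
So $P\leq 2\lambda$ at the maximum point, and consequently
\begin{equation}\label{ul}
Au\leq 2\lambda\quad\text{on }M.
\end{equation}

Next let $E=\|d\phi\|_{L^2(dV)}$. For $1$-forms $\xi,\eta$ we have $|\xi\wedge\eta\wedge\ti{\omega}|\leq|\xi||\eta|$. Thus \eqref{prim}, $d\ti{\omega}=0$, Stokes' theorem and Cauchy-Schwarz give
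$$\int_M\phi^2\omega\wedge\ti{\omega}=\int_M\phi^2(\ti{\omega}-da)\wedge\ti{\omega}
=2+2\int_M\phi\,d\phi\wedge a\wedge\ti{\omega}\leq 2+2KE.$$
Multiplying the equation in \eqref{eig} by $\phi$, integrating, and using \eqref{comp}, we get
$$\lambda=A\int_Mu\phi^2dV-E^2\leq C(1+KE)-E^2\leq C+\tfrac14C^2K^2.$$
Together with \eqref{ul} and \eqref{comp}, this proves \eqref{est}.\\

\noindent {\bf Beginning of the proof of Proposition \ref{prop}.}
Call a covariant tensor, possibly only locally defined, a \emph{background tensor} if its $C^1$ norm with respect to $h$ is uniformly bounded. A background $k$-tensor $T$, $k=1,2$, satisfies
\begin{equation}\label{back}
|T|\leq Cu^{k/2},\qquad |\nabla T|\leq Cu^{(k-1)/2}(u+S).
\end{equation}
Indeed, let $V_p$ be the $h$-gradient of $x_p$, so that $X=\sum_p dx_p(X)V_p$ for every vector $X$. Then $T$ is the sum of the terms $f\,dx_{p_1}\otimes\dots\otimes dx_{p_k}$, where $f=T(V_{p_1},\dots,V_{p_k})$. Here $|f|\leq C$ and $|df|=|\sum_pV_p(f)dx_p|\leq C\sqrt{u}$, while $|dx_p|\leq\sqrt{u}$ and $|\nabla dx_p|\leq S$. So \eqref{back} follows from the Leibniz rule.\\

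\noindent {\bf Proof of \eqref{lap} assuming \eqref{ric}.}
For any function $f$ we have $*df=-(df\circ J)\wedge\ti{\omega}$. Since $\ti{\omega}$ is closed,
$$\Delta f\,dV=-d(df\circ J)\wedge\ti{\omega}.$$
This says that $\Delta x_p$ is the Riemannian $\ti{g}$-trace of the background $2$-tensor $-\frac12 d(dx_p\circ J)(\cdot,J\cdot)$. The trace commutes with $\nabla$, so \eqref{back} gives $|d\Delta x_p|\leq C\sqrt{u}(u+S)$. Apply \eqref{boch} to each $x_p$, sum over $p$, and use \eqref{ric} to obtain
$$\tfrac12\Delta u\geq S^2-Cu(u+S)\geq\tfrac12S^2-Cu^2.$$
After enlarging $C_0$, this is \eqref{lap}.\\

\noindent {\bf Proof of \eqref{ric}.}
Near a given point, choose a $(2,0)$-form $\Omega$ with
$$\Omega\wedge\overline{\Omega}=2\sigma$$
and with a uniform $C^2$ bound with respect to $h$. For instance, rescale whichever of the forms $(dx_p\wedge dx_q)^{(2,0)}$ has the largest $h$-norm at that point. Put
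$$\omega_1=\ti{\omega},\qquad \omega_2=\mathrm{Re}\,\Omega,\qquad\omega_3=\mathrm{Im}\,\Omega.$$
At any point, take a $\ti{g}$-orthonormal basis $e_1,e_2=Je_1,e_3,e_4=Je_3$, with dual basis $e^m$. Then $\Omega=c(e^1+\sqrt{-1}e^2)\wedge(e^3+\sqrt{-1}e^4)$ for some $c\in\mathbb{C}$, and \eqref{cy} says precisely that $|c|=1$. Rotating $e_1,e_2$ we can make $c=1$. Writing $e^{mn}=e^m\wedge e^n$, we get
\begin{equation}\label{std}
\omega_1=e^{12}+e^{34},\qquad\omega_2=e^{13}+e^{42},\qquad\omega_3=e^{14}+e^{23}.
\end{equation}
Define operators on $1$-forms by $J_i\xi=*(\xi\wedge\omega_i)$. If $e^1,\dots,e^4$ are identified with the quaternions $1,\mathbf{i},\mathbf{j},\mathbf{k}$, then by \eqref{std} the $J_i$ are left multiplication by $\mathbf{i},\mathbf{j},\mathbf{k}$. So $J_i^2=-1$ and $J_iJ_j=-J_jJ_i=J_k$, where from now on $(i,j,k)$ is any cyclic permutation of $(1,2,3)$, and there is no summation convention.

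Since $\omega_i^2=\sigma$, each $\omega_i$ is nondegenerate, and there are unique $1$-forms $\theta_i$ with
$$d\omega_i=\theta_i\wedge\omega_i.$$
These are background tensors, because $\theta_1=0$, while $\theta_2,\theta_3$ are determined by $\Omega$ and $d\Omega$ alone. By \eqref{back},
\begin{equation}\label{lee}
|\theta_i|\leq C\sqrt{u},\qquad|\nabla\theta_i|\leq C(u+S).
\end{equation}

By \eqref{std}, the $\omega_i$ are an orthogonal frame, all of the same constant length, for the bundle $\Lambda^+$ of self-dual forms. This bundle is preserved by $\nabla$, so there are $1$-forms $\gamma_i$ such that
\begin{equation}\label{conn}
\nabla\omega_i=\gamma_k\otimes\omega_j-\gamma_j\otimes\omega_k.
\end{equation}
Skew-symmetrizing gives $d\omega_i=\gamma_k\wedge\omega_j-\gamma_j\wedge\omega_k$, that is, $J_i\theta_i=J_j\gamma_k-J_k\gamma_j$. Applying $J_i$ turns this into $-\theta_i=J_j\gamma_j+J_k\gamma_k$. The solution of these three linear equations is
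\begin{equation}\label{gam}
2\gamma_i=J_i(\theta_j+\theta_k-\theta_i)=*\big((\theta_j+\theta_k-\theta_i)\wedge\omega_i\big).
\end{equation}
From \eqref{lee}, \eqref{gam} and \eqref{conn} we see that $|\gamma_i|+|\nabla\omega_i|\leq C\sqrt{u}$. As $*$ is parallel, differentiating \eqref{gam} now gives $|\nabla\gamma_i|\leq C(u+S)$, and then differentiating \eqref{conn} gives
\begin{equation}\label{hess}
|\nabla^2\omega_i|\leq C(u+S).
\end{equation}

It remains to see that $\nabla^2\omega_i$ controls the Ricci tensor. Identify $2$-forms with skew-symmetric endomorphisms, so that $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$. The two summands commute, and the bracket on $\Lambda^+\cong\mathbb{R}^3$ is a fixed nonzero multiple of the cross product. The curvature $R$ of $\ti{g}$ satisfies
$$\nabla^2_{X,Y}\omega_i-\nabla^2_{Y,X}\omega_i=[R(X,Y),\omega_i]=[R(X,Y)^+,\omega_i],\qquad i=1,2,3,$$
where $R(X,Y)^+=\frac12(R(X,Y)+*R(X,Y))$. So \eqref{hess} implies that
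$$|R(X,Y)^+|\leq C(u+S)|X||Y|.$$
On the other hand, by the first Bianchi identity,
$$\sum_m\big\langle(*R(X,e_m))e_m,e_n\big\rangle=\tfrac12\sum_{m,r,s}\epsilon_{mnrs}\langle R(X,e_m)e_r,e_s\rangle=0,$$
where $\epsilon_{mnrs}$ is the alternating symbol. Therefore
$$\Ric(X,Y)=\sum_m\langle R(X,e_m)e_m,Y\rangle=2\sum_m\langle R(X,e_m)^+e_m,Y\rangle,$$
and \eqref{ric} follows. Proposition \ref{prop} and Theorem \ref{main} are now proved.\qed

\begin{thebibliography}{99}

\bibitem{BK} N. Bhoja, K. Krasnov, {\em Four-dimensional Riemannian geometry via 2-forms}, arXiv:2405.15408.

\bibitem{CY1} S.-Y. Cheng, S.-T. Yau, {\em Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. {\bf 28} (1975), 333--354.

\bibitem{CY2} S.-Y. Cheng, S.-T. Yau, {\em On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. {\bf 33} (1980), 507--544.

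\bibitem{Do} S.K. Donaldson, {\em Two-forms on four-manifolds and elliptic equations}, in {\em Inspired by S.S. Chern}, 153--172, World Scientific, 2006.

\bibitem{ES} J. Eells, J.H. Sampson, {\em Harmonic mappings of Riemannian manifolds}, Amer. J. Math. {\bf 86} (1964), 109--160.

\bibitem{FS} U. Fowdar, H.N. S\'a Earp, {\em Flows of $SU(2)$-structures}, arXiv:2407.03127.

\bibitem{Gr} M. Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem{Hi} N.J. Hitchin, {\em The self-duality equations on a Riemann surface}, Proc. London Math. Soc. {\bf 55} (1987), 59--126.

\bibitem{LY} P. Li, S.-T. Yau, {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. {\bf 156} (1986), 153--201.

\bibitem{MS} F. Mart\'in Cabrera, A. Swann, {\em Curvature of (special) almost Hermitian manifolds}, arXiv:math/0501062.

\bibitem{OA} OpenAI, {\em Taming implies compatibility on four-manifolds}, preprint, 2026, \texttt{github.com/openai/math}.

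\bibitem{To} V. Tosatti, {\em A Cheng-Yau type estimate for the symplectic Calabi-Yau equation}, arXiv:2411.06234.

\bibitem{TW} V. Tosatti, B. Weinkove, {\em The Aleksandrov-Bakelman-Pucci estimate and the Calabi-Yau equation}, arXiv:1607.02621.

\bibitem{TWY} V. Tosatti, B. Weinkove, S.-T. Yau, {\em Taming symplectic forms and the Calabi-Yau equation}, Proc. London Math. Soc. {\bf 97} (2008), 401--424.

\bibitem{We} B. Weinkove, {\em The Calabi-Yau equation on almost-K\"ahler four-manifolds}, J. Differential Geom. {\bf 76} (2007), 317--349.

\bibitem{Ya} S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
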